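\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dd}{\partial}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{theorem}

\begin{document}

\title{Koszul syzygies over short local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(R,\fm,k)$ be a commutative noetherian local ring with an element
$x\in\fm$ such that $x^2=0$ and $x\fm=\fm^2$.  Avramov, Iyengar, and \c{S}ega
used Golod homomorphisms to prove that $R$ is Koszul and that the high
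syzygies of every finite $R$-module $M$ are Koszul.  An elementary and
self-contained proof of their theorem is given.  It rests on the observation
that the length of $\fm M/xM$ does not increase when $M$ is replaced by its
first syzygy.  The argument also bounds the coefficients of the numerator of
the Poincar\'e series of $M$.
\end{abstract}

\maketitle

\section*{Introduction}

This note deals with the eventual linearity of minimal free resolutions over
a commutative noetherian local ring $R$, with maximal ideal $\fm$ and residue
field $k$.  Let $M$ be a finite (finitely generated) $R$-module and $F$ its
minimal free resolution.  Writing $\gr_iM=\fm^iM/\fm^{i+1}M$, one defines the
\emph{Poincar\'e series} and the \emph{Hilbert series} of $M$ by
\[
P^R_M(t)=\sum_{n\ge0}\rank_R(F_n)\,t^n
\quad\text{and}\quad
H_M(t)=\sum_{i\ge0}\rank_k(\gr_iM)\,t^i\,.
\]
The module $M$ is \emph{Koszul}, in the sense of Herzog and Iyengar \cite{HI},
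if the complex
\[
\lin_j(F)=\quad
0\to\gr_0F_j\to\gr_1F_{j-1}\to\cdots\to\gr_jF_0\to\gr_jM\to0
\]
induced by $F$ is exact for every $j\ge0$.  The ring $R$ is \emph{Koszul} if
the module $k$ is.

A \emph{Conca generator} of $\fm$ is a non-zero element $x\in\fm$ with $x^2=0$
and $x\fm=\fm^2$.  The main theorem of Avramov, Iyengar, and \c{S}ega
\cite[Thm.~1.1]{AIS} says that if such an element exists, possibly after a
suitable flat extension, then $R$ is Koszul, every finite $R$-module $M$ has a
Koszul syzygy, and $P^R_M(t)$ is rational with denominator $H_R(-t)$.

Their proof presents $R$ as a quotient of a hypersurface ring and builds a
trivial Massey operation to show that the quotient map is Golod.  The Koszul
property of $R$ is then extracted from the associated resolution of $k$, and
Koszul syzygies are supplied by a theorem on Golod images of complete
intersections, \cite[5.9]{HI}.  Later results on the existence of Koszul
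syzygies in \cite{HS}, \cite{CINR}, and \cite{AS} also go through Golod
homomorphisms and that theorem.

Direct arguments are known for the assertion that the \emph{ring} is Koszul.
For graded algebras they were given by Conca \cite{Co} and by Conca, Rossi,
and Valla \cite{CRV}.  The work closest to this note is that of Ringel and
Zhang \cite[Thm.~4]{RZ}.  For a finite-dimensional local algebra with an ideal
$U$ such that $U^2=0$ and $\fm U=\fm^2$, they show by elementary means that the
modules annihilated by $U$ are Koszul.  Their hypothesis does not force
arbitrary modules to have Koszul syzygies: it holds for
$k[X_1,\dots,X_4]/((X_1,X_2)^2+(X_3,X_4)^2)$, over which Roos \cite{Ro} found
modules whose Poincar\'e series have no common denominator.  We know of no
earlier proof of the assertion on arbitrary modules that avoids Golod
homomorphisms.

In Section \ref{sec:syzygies} we deduce the whole theorem from one
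observation.  Let $N\subseteq\fm F_0$ be the first syzygy of $M$.
Multiplication by $x$ gives the surjection in the diagram
\[
\frac{\fm M}{xM}\;\cong\;\frac{\fm F_0}{N+xF_0}
\;\twoheadrightarrow\;\frac{\fm^2F_0}{xN}
\;\supseteq\;\frac{\fm N}{xN}\,.
\tag{$\ast$}
\]
Hence the length of $\fm M/xM$ cannot grow along the sequence of syzygies.
Once it has become constant the inclusion on the right is an equality, so
$\fm N=\fm^2F_0$ holds at every further step, and this yields the Koszul
property.  For $M=k$ the length is zero from the start.  The proof uses only
basic facts about length, minimal resolutions, and flatness; the references
serve for attribution.  The existence of a Golod homomorphism onto $R$, which
is a separate result \cite[Thm.~1.4]{AIS}, is neither used nor reproved.

Section \ref{sec:complements}, which is not needed for the theorem, applies
the same computation to exhibit Koszul modules and to bound the numerators of
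Poincar\'e series.

\section{Syzygy modules}
\label{sec:syzygies}

Local rings $(R,\fm,k)$ are assumed to be commutative and noetherian, and
$\ell$ denotes length.  As in \cite{AIS}, a flat homomorphism of local rings
$R\to(R',\fm',k')$ with $\fm'=\fm R'$ is called an \emph{inflation}.

The goal of this section is to prove \cite[Thm.~1.1]{AIS}:

\begin{theorem}
\label{thm:main}
Let $(R,\fm,k)$ be a local ring that admits an inflation $R\to(R',\fm',k')$
such that $\fm'$ has a Conca generator.  Set $e=\rank_k(\fm/\fm^2)$ and
$r=\rank_k(\fm^2/\fm^3)$.

The ring $R$ is then Koszul, and for every finite $R$-module $M$ some syzygy
of $M$ is Koszul.  Moreover, there is a polynomial $p_M(t)\in\BZ[t]$ such that
\[
P^R_k(t)=\frac1{1-et+rt^2}
\quad\text{and}\quad
P^R_M(t)=\frac{p_M(t)}{1-et+rt^2}\,.
\]
\end{theorem}

The following notation is in force for the rest of the note.

\begin{chunk}
\label{notation}
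Let $M$ be a finite module over a local ring $(R,\fm,k)$ and $F$ a minimal
free resolution of $M$.  The syzygies of $M$ are $M_0=M$ and
$M_{n+1}=\dd(F_{n+1})$ for $n\ge0$.  They appear in exact sequences
\begin{equation}
\label{eq:syzygy}
0\lra M_{n+1}\lra F_n\lra M_n\lra0
\quad\text{with}\quad M_{n+1}\subseteq\fm F_n\,.
\end{equation}

If $\fm$ has a Conca generator $x$, then $\fm^3=x\fm^2=x^2\fm=0$, so finite
$R$-modules have finite length.
\end{chunk}

The next inequality is the key to the proof.

\begin{lemma}
\label{lem:length}
If $x$ is a Conca generator of $\fm$, then for every $n\ge0$ one has
\[
\ell(\fm M_n/xM_n)\;\ge\;
\ell(\fm M_{n+1}/xM_{n+1})+\ell(\fm^2F_n/\fm M_{n+1})\,.
\]
\end{lemma}

\begin{proof}
Multiplication by $x$ maps $\fm F_n$ onto $\fm^2F_n$, because $x\fm=\fm^2$.  It
maps $M_{n+1}+xF_n$ onto $xM_{n+1}$, because $x^2=0$.  Thus, it induces a
surjection
\[
\fm M_n/xM_n\cong\fm F_n/(M_{n+1}+xF_n)\lra\fm^2F_n/xM_{n+1}\,.
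\]
The inclusions $xM_{n+1}\subseteq\fm M_{n+1}\subseteq\fm^2F_n$ show that the
length of the target is the right-hand side of the desired inequality.
\end{proof}

We also need a known criterion for the Koszul property, valid over any local
ring; compare \cite[3.3 and 4.1]{RZ} and, for the formula, \cite[1.8]{HI}.

\begin{lemma}
\label{lem:criterion}
If $\fm M_{n+1}=\fm^2F_n$ holds for every $n\ge0$, then $M$ is Koszul and
\[
P^R_M(t)\cdot H_R(-t)=H_M(-t)\,.
\]
\end{lemma}

\begin{proof}
For all $i,n\ge0$ one has
\[
M_{n+1}\cap\fm^{i+1}F_n=\fm^iM_{n+1}\,.
\]
Indeed, for $i=0$ this is the inclusion in \eqref{eq:syzygy}, and for $i\ge1$
the hypothesis gives $\fm^{i+1}F_n=\fm^iM_{n+1}$.  Filtering
\eqref{eq:syzygy} by the submodules $\fm^iF_n$ therefore yields exact sequences
\[
0\lra\gr_{i-1}M_{n+1}\lra\gr_iF_n\lra\gr_iM_n\lra0\,,
\]
where $\gr_{-1}M_{n+1}=0$.  Those with $i+n=j$ splice to $\lin_j(F)$, so this
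complex is exact.  The vanishing of its Euler characteristic says that $t^j$
has the same coefficient in $P^R_M(t)\cdot H_R(-t)$ as in $H_M(-t)$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:main}}]
We claim that there is an integer $s\ge0$ such that
\begin{equation}
\label{eq:stable}
\fm^2F_n/\fm M_{n+1}=0\quad\text{for all}\quad n\ge s\,,
\end{equation}
and that one may take $s=0$ when $M=k$.

Suppose first that $\fm$ itself has a Conca generator $x$.  By Lemma
\ref{lem:length} the non-negative integers $\ell(\fm M_n/xM_n)$ form a
non-increasing sequence, so they are constant from some index $s$ on.  When
$M=k$ the initial term is $0$, so $s=0$ will do.  The same lemma now gives
\eqref{eq:stable}.

In general, set $M'=R'\otimes_RM$ and $F'=R'\otimes_RF$.  As $R'$ is flat over
$R$ and $\fm'=\fm R'$, the complex $F'$ is a minimal free resolution of $M'$
over $R'$, and one has
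\[
R'\otimes_R(\fm^2F_n/\fm M_{n+1})\cong\fm'^2F'_n/\fm'M'_{n+1}
\quad\text{and}\quad R'\otimes_Rk\cong k'\,.
\]
Flat local homomorphisms are faithfully flat, so the claim for $R$ follows
from the claim for $R'$.  Likewise, $R'\otimes_R\fm^3\cong\fm'^3=0$ gives
$\fm^3=0$.  Thus, $H_R(-t)=1-et+rt^2$, and the Hilbert series of each finite
$R$-module is a polynomial.

By \eqref{eq:stable}, Lemma \ref{lem:criterion} applies to $M_s$.  It shows
that $M_s$ is Koszul and that
\[
P^R_M(t)=\sum_{n=0}^{s-1}\rank_R(F_n)\,t^n
+\frac{t^s\,H_{M_s}(-t)}{1-et+rt^2}\,,
\]
which has the required form.  For $M=k$ and $s=0$ we conclude that $R$ is
Koszul and that $P^R_k(t)=1/(1-et+rt^2)$.
\end{proof}

\section{Koszul modules and Poincar\'e series}
\label{sec:complements}

In this section $(R,\fm,k)$ is a local ring, $x$ is a Conca generator of
$\fm$, and $M$ is a finite $R$-module.  We keep the notation of
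\ref{thm:main} and \ref{notation}.

Modules annihilated by $x$ are shown to be Koszul in \cite[Thm.~3.2]{AIS}, by
means of a second Golod homomorphism; see also \cite[Thm.~4]{RZ}.
Multiplication by $x$ proves a more general statement.

\begin{proposition}
\label{prop:koszul}
If $\fm M=xM+\fm\,(0:_Mx)$, then $M$ is Koszul.

In particular, $M$ is Koszul when $xM=0$ or $xM=\fm M$.
\end{proposition}

\begin{proof}
Let $K\subseteq F_0$ be the preimage of $(0:_Mx)$.  The submodule $xK$ lies in
$M_1$ and is annihilated by $x$.  The hypothesis reads
$\fm F_0=M_1+xF_0+\fm K$.  Multiplying this equality by $x$ we get
\[
\fm^2F_0=xM_1+\fm\,(xK)\subseteq xM_1+\fm\,(0:_{M_1}x)
\subseteq\fm M_1\subseteq\fm^2F_0\,.
\]
Equalities hold throughout, so $\fm M_1=\fm^2F_0$ and $M_1$ inherits the
hypothesis on $M$.  Induction gives $\fm M_{n+1}=\fm^2F_n$ for all $n\ge0$, and
Lemma \ref{lem:criterion} applies.
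\end{proof}

For an arbitrary module, Lemma \ref{lem:length} limits the total amount by
which these equalities can fail, and hence the size of $p_M(t)$.  The length
count behind the formula below is familiar from the work of Lescot \cite{Le}
and from \cite[3.1]{RZ}; what we add is the inequality.

\begin{proposition}
\label{prop:numerator}
The numbers $w_n=\ell(\fm^2F_n/\fm M_{n+1})$ satisfy
\begin{gather}
\label{eq:bound}
\sum_{n\ge0}w_n\le\ell(\fm M/xM)\,;
\\
\label{eq:numerator}
p_M(t)=\ell(M/\fm M)-\ell(\fm M)\,t+(t+t^2)\sum_{n\ge0}w_nt^n\,.
\end{gather}
In particular, the absolute values of the coefficients of $p_M(t)$ add up to
at most $3\,\ell(M)$.
\end{proposition}

\begin{proof}
Adding the inequalities in Lemma \ref{lem:length} one obtains
\eqref{eq:bound}.

Set $a_n=\ell(\fm M_n)$ and $b_n=\ell(M_n/\fm M_n)=\rank_R(F_n)$.  The
definition of $w_n$ and the isomorphism $\fm F_n/M_{n+1}\cong\fm M_n$ give,
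respectively,
\[
a_{n+1}=rb_n-w_n
\quad\text{and}\quad
(e+r)b_n-(a_{n+1}+b_{n+1})=a_n\,.
\]
It follows that $b_{n+1}-eb_n=w_n-a_n$ for $n\ge0$, and hence that
\[
b_{n+1}-eb_n+rb_{n-1}=w_n+w_{n-1}\quad\text{for}\quad n\ge1\,.
\]
These equalities compute the coefficients of
$p_M(t)=(1-et+rt^2)\sum_{n\ge0}b_nt^n$ and yield \eqref{eq:numerator}.  The
last assertion follows from \eqref{eq:bound} and \eqref{eq:numerator}.
\end{proof}

The classical Kronecker modules show that the bound \eqref{eq:bound} is
attained, and that $\ell(\fm M/xM)$ does not bound the degree of $p_M(t)$.

\begin{example}
Let $R=k[x,y]/(x^2,y^2)$, where $x$ is a Conca generator.  For $i\ge0$ let
$L(i)$ be the module with $k$-basis $u_1,\dots,u_i,v_0,\dots,v_i$, on which
$\fm$ annihilates every $v_h$, and $xu_h=v_h$ and $yu_h=v_{h-1}$.  Thus,
$L(0)\cong k$.

For $i\ge1$ let $f_1,\dots,f_i$ be a basis of $R^i$.  The kernel of the map
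$R^i\to L(i)$ sending $f_h$ to $u_h$ has a $k$-basis consisting of the elements
\begin{alignat*}{2}
u'_h&=(-1)^h(xf_h-yf_{h+1})&\quad&\text{for}\quad1\le h\le i-1\,;\\
v'_h&=(-1)^{h+1}xyf_{h+1}&&\text{for}\quad0\le h\le i-1\,,
\end{alignat*}
so it is isomorphic to $L(i-1)$.  For $M=L(i)$ one therefore has $M_i\cong k$
and $F_{i-1}\cong R$, whence $w_{i-1}=1=\ell(\fm M/xM)$.  Proposition
\ref{prop:numerator} now gives
\[
p_M(t)=i-(i+1)t+t^i+t^{i+1}\,.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{AS}
R.~Ahangari Maleki, L.~M.~\c{S}ega,
\emph{The absolutely Koszul and Backelin-Roos properties for spaces of
quadrics of small codimension}, arXiv:1810.05813.

\bibitem{AIS}
L.~L.~Avramov, S.~B.~Iyengar, L.~M.~\c{S}ega,
\emph{Free resolutions over short local rings},
J. London Math. Soc. (2) \textbf{78} (2008), 459--476; arXiv:0707.4451.

\bibitem{Co}
A.~Conca,
\emph{Gr\"obner bases for spaces of quadrics of low codimension},
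Adv. in Appl. Math. \textbf{24} (2000), 111--124.

\bibitem{CINR}
A.~Conca, S.~B.~Iyengar, H.~D.~Nguyen, T.~R\"omer,
\emph{Absolutely Koszul algebras and the Backelin-Roos property},
Acta Math. Vietnam. \textbf{40} (2015), 353--374; arXiv:1411.7938.

\bibitem{CRV}
A.~Conca, M.~E.~Rossi, G.~Valla,
\emph{Gr\"obner flags and Gorenstein algebras},
Compositio Math. \textbf{129} (2001), 95--121.

\bibitem{HS}
I.~B.~Henriques, L.~M.~\c{S}ega,
\emph{Free resolutions over short Gorenstein local rings},
Math. Z. \textbf{267} (2011), 645--663; arXiv:0904.3510.

\bibitem{HI}
J.~Herzog, S.~Iyengar,
\emph{Koszul modules},
J. Pure Appl. Algebra \textbf{201} (2005), 154--188.

\bibitem{Le}
J.~Lescot,
\emph{Asymptotic properties of Betti numbers of modules over certain rings},
J. Pure Appl. Algebra \textbf{38} (1985), 287--298.

\bibitem{RZ}
C.~M.~Ringel, P.~Zhang,
\emph{Koszul modules (and the $\Omega$-growth of modules) over short local
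algebras}, arXiv:1912.07512.

\bibitem{Ro}
J.-E.~Roos,
\emph{Good and bad Koszul algebras and their Hochschild homology connection},
J. Pure Appl. Algebra \textbf{201} (2005), 295--327.

\end{thebibliography}

\end{document}
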